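# Current-Carrying Domain Walls in the Coupled Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all types of traveling domain walls (DWs) between spatially hyperbolic plane waves in the 1D two-component coupled nonlinear Schrödinger (CNLS) equation with general coefficients. With Z (N) marking a component that is zero (nonzero), the existing classification contains two types, ZN–NZ and ZZ–NN. We prove that there are exactly five. The additional types, ZN–NN, NZ–NN, and NN–NN, carry a current through the wall. In the regime that includes binary Bose-Einstein condensates, we obtain necessary and sufficient conditions for DWs to exist, and prove that each admissible pair of plane waves is joined by a unique monotone DW, which is nonlinearly orbitally stable. In particular, stable DWs exist in every miscible mixture with attractive cross-interaction. We also find the exact frequency range of the bright-antidark solitons that terminate in these DWs. In the complementary regime, we prove that a monotone ZZ–NN wall exists if and only if the coefficients satisfy an explicit inequality, and we solve the case of equality exactly.

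## 1. Introduction

Two weakly nonlinear wave trains that interact through their intensities are governed by coupled nonlinear Schrödinger (CNLS) equations. Applications range from optical fibers and binary Bose-Einstein condensates (BECs) [1] to edge waves in mechanical lattices [2]. We study the 1D system

$$
\begin{aligned}
\mathrm iA_t+d_1A_{xx}+(g_1|A|^2+g_2|B|^2)A&=0,\\
\mathrm iB_t+d_2B_{xx}+(g_3|B|^2+g_4|A|^2)B&=0,
\end{aligned}\tag{1}
$$

with arbitrary real coefficients and $d_1d_2\ne0$.

A domain wall (DW) is a traveling wave joining two different plane waves. The familiar DW of Eq. (1) separates two immiscible components. It has been studied in optics [3, 4] and BECs [5], and exact profiles are known for special coefficients [6]. For equal dispersion coefficients it also has a rigorous theory, which covers existence and stability [7, 8] as well as uniqueness and monotonicity [9, 10].

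DWs between unrelated states are less common. In scalar equations they arise from competing nonlinearities [11], and in capillary fluids they appear as stable phase boundaries crossed by a mass flux [12]. For Eq. (1), traveling waves with counterflow have been described in the integrable case [13]. Kamchatnov et al. [14] obtained small-amplitude kinks in a Gardner approximation for attractive cross-interaction. These kinks outrun the slower of the two sound modes, so their backgrounds are not spatially hyperbolic.

The closest work is that of Snee and Ma [15], who proposed a classification for general coefficients and later applied it in Ref. [2]. They label plane waves as ZZ, ZN, NZ, or NN according to which components are zero or nonzero, and require backgrounds to be spatially hyperbolic. By comparing values of the spatial Hamiltonian, they find two types of DWs: symmetric (ZN–NZ) and asymmetric (ZZ–NN). The second is supported by one numerical example. They tentatively conclude that a DW must move at the linear group velocity of its backgrounds.

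We prove this conclusion when each component has the same wavenumber on both sides, and show that it fails otherwise. A component can flow through the wall and change its wavenumber. This produces three more types and completes the list. Two of them are nonlinearly stable in the BEC setting, for coefficients at which the components are miscible. To our knowledge, these DWs have not been reported before. We also give a sharp existence criterion for monotone asymmetric DWs.

Section 2 reduces Eq. (1) to a real ordinary differential equation (ODE) and derives the conditions on the end states. Section 3 classifies and constructs the DWs, with the results collected in Table 1. Section 4 proves stability, Section 5 treats the associated vector solitons, and Section 6 concludes.

## 2. Equilibria and Maxwell pairs

### 2.1. The complex ODE

Let $\zeta=x-C_gt$ and write

$$A=\Psi_1(\zeta,t)e^{\mathrm i(k_Ax-\omega_At)},\qquad B=\Psi_2(\zeta,t)e^{\mathrm i(k_Bx-\omega_Bt)},$$

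with $k_A=C_g/(2d_1)$ and $k_B=C_g/(2d_2)$. This choice loses no generality because we allow the phases of $\Psi_{1,2}$ to grow at infinity. With $\rho_i=|\Psi_i|^2$, Eq. (1) becomes

$$
\mathrm i\partial_t\Psi_i+d_i\left[\Psi_i''-G_i(\rho)\Psi_i\right]=0,\qquad G(\rho)=M\rho-\mu,\tag{2}
$$

where

$$
M=(m_{ik})=-\begin{pmatrix}g_1/d_1&g_2/d_1\\ g_4/d_2&g_3/d_2\end{pmatrix},\qquad
\mu=\begin{pmatrix}\omega_A/d_1-k_A^2\\ \omega_B/d_2-k_B^2\end{pmatrix}.
$$

Traveling waves are steady solutions $\Psi=\Phi(\zeta)$, so they solve the complex ODE $\Phi_i''=G_i\Phi_i$. The currents $j_i=\mathrm{Im}(\bar\Phi_i\Phi_i')$ are constant.

### 2.2. The real ODE

If $j_i=0$, then $\Phi_i$ is a constant phase factor times a real function $u_i$. If $j_i\ne0$, then $\Phi_i$ has no zeros, its local wavenumber is $k_i=j_i/\rho_i$, and we put $u_i=|\Phi_i|$. In both cases,

$$
u_i''=F_i(\rho)u_i,\qquad F_i=G_i+j_i^2/\rho_i^2,\qquad \rho_i=u_i^2.\tag{3}
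$$

Terms containing $j_i$, including $k_i$, are read as zero when $j_i=0$. The Jacobian of the right side is

$$
J=\mathrm{diag}(F_1,F_2)+2\left(u_iu_k\,\partial F_i/\partial\rho_k\right)_{ik}.
$$

An equilibrium is *hyperbolic* if $J$ has no eigenvalue in $(-\infty,0]$. For zero currents, this is the definition in Ref. [15].

Suppose that $\rho\to\rho^\pm$ as $\zeta\to\pm\infty$. Then $\Phi$ and $\Phi''$ are bounded, hence so is $\Phi'$, and $j_i\ne0$ forces $\rho_i^\pm>0$. Both $u$ and $u''$ converge, so $u',u''\to0$ and the limits are equilibria. Throughout, *a DW is a traveling wave whose densities tend to two distinct hyperbolic equilibria*. It is *monotone* if both densities are monotone.

There are no DWs if $g_2g_4=0$. Indeed, if $g_2=0$, then $J$ is triangular and its diagonal entries must be positive at both ends. For a scalar function $F=a+b\rho+j^2/\rho^2$, at most one density satisfies either $F=0<F'$ with $\rho>0$, or $F>0$ with $\rho=j=0$. This is immediate for $j=0$ and follows from convexity for $j\neq0$. Applying it to the first component and then to the second gives $\rho^+=\rho^-$. The case $g_4=0$ is symmetric.

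From now on $g_2g_4\ne0$, and we set

$$
\sigma=\mathrm{sgn}(d_1d_2g_2g_4),\qquad \Gamma=\frac{g_1g_3}{g_2g_4}=\frac{m_{11}m_{22}}{m_{12}m_{21}}.
$$

Rescaling $B$, which changes neither quantity, we arrange that $m_{21}=\sigma m_{12}$. With $(\sigma_1,\sigma_2)=(1,\sigma)$, Eq. (3) conserves

$$
u_1'^2+\sigma u_2'^2-V(\rho),\qquad V=\sum_i\sigma_i\left[\tfrac12\rho_i(M\rho)_i-\mu_i\rho_i-\frac{j_i^2}{\rho_i}\right],\tag{4}
$$

because $\partial V/\partial\rho_i=\sigma_iF_i$. We call $\sigma=1$ the *definite* regime and $\sigma=-1$ the *indefinite* regime. BECs belong to the former. There $J$ is half the Hessian of $V$ with respect to $u$, so hyperbolicity means that $J$ is positive definite.

At a ZN equilibrium, $J$ is diagonal, and hyperbolicity amounts to $F_1>0$, $m_{22}>0$, and

$$
\mathrm{Ma}^2:=\frac{2j_2^2}{m_{22}\rho_2^3}<1.
$$

The Mach number $\mathrm{Ma}$ is the ratio of the flow speed $2|d_2k_2|$ in the comoving frame to the sound speed $|d_2|\sqrt{2m_{22}\rho_2}$.

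### 2.3. Maxwell pairs

By Eq. (4), the ends of a DW satisfy $V(\rho^+)=V(\rho^-)$. We call two such equilibria a Maxwell pair. Define

$$
\Delta=\rho^+-\rho^-,\qquad \ell_i=F_i^++F_i^--(k_i^+-k_i^-)^2.
$$

Any two equilibria of Eq. (3) satisfy

$$
V(\rho^+)-V(\rho^-)=\tfrac12\sum_i\sigma_i\ell_i\Delta_i,\qquad 
\Delta_i(M\Delta)_i=-\ell_i(\rho_i^++\rho_i^-).\tag{5}
$$

For the first identity, integrate $\nabla V$ along the segment from $\rho^-$ to $\rho^+$. The trapezoidal rule is exact for the polynomial part, and the correction for the term $j_i^2/\rho_i^2$ is $-\frac12\Delta_i(k_i^+-k_i^-)^2$. The second identity follows from $(M\Delta)_i=F_i^+-F_i^-$ and $\rho_i^\pm F_i^\pm=0$ if $j_i=0$, and from $(M\Delta)_i=(k_i^-)^2-(k_i^+)^2$ if $j_i\ne0$. The Maxwell condition is therefore

$$
n:=\ell_1\Delta_1=-\sigma\ell_2\Delta_2.\tag{6}
$$

For a DW, $n\neq0$. Otherwise each component with $\Delta_i\ne0$ would have $\ell_i=0$, and hence $j_i=F_i^\pm=(M\Delta)_i=0$. If both $\Delta_i\ne0$, then $M$ and $J$ are singular. If, say, $\Delta_1=0$, then $m_{22}=0$ and $F_1^+-F_1^-=m_{12}\Delta_2\ne0$. This forces $\rho_1^\pm=0$, and $J$ is again singular.

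Thus both densities change across a DW. Put $\delta_i=\rho_i^-/\Delta_i$. Each component is of one of two kinds:

- A *vanishing* component is zero at exactly one end. It has $j_i=0$, $\ell_i>0$, and $\delta_i\in\{0,-1\}$.
- A *flowing* component is nonzero at both ends. It has $j_i\ne0$, $\ell_i<0$, and $\delta_i\notin[-1,0]$.

A flowing component has $k_i^+\ne k_i^-$. If equal wavenumbers are imposed on the two sides, both components must therefore be vanishing. Their nonzero backgrounds then have wavenumbers $C_g/(2d_i)$ in Eq. (1), which is the restriction proposed in Ref. [15].

With $c=-m_{12}\Delta_1\Delta_2$ and $r_i=1+2\delta_i$, Eqs. (5) and (6) become

$$
m_{11}\Delta_1^2=c-nr_1,\qquad \sigma m_{22}\Delta_2^2=c+nr_2.\tag{7}
$$

Conversely, suppose that $\rho^\pm$ and $n$ satisfy Eq. (7), and that the $\ell_i$ given by Eq. (6) have the signs listed above. Choose the current of each flowing component so that $(k_i^+-k_i^-)^2=-\ell_i$, and choose $\mu_i$ so that $F_i=0$ at an end where $\rho_i>0$. Reversing the calculation shows that $\rho^\pm$ is a Maxwell pair.

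In the coordinates $s_i$ defined by $\rho_i=\rho_i^-+\Delta_is_i$, the potential $W=V-V(\rho^-)$ of every such pair is

$$
W=\frac c2(s_1-s_2)^2+\frac n2\left[H(s_1;\delta_1)-H(s_2;\delta_2)\right],\tag{8}
$$

where

$$
H(s;\delta)=1-(1-s)^2\left(1+\frac{2\delta s}{\delta+s}\right)=s^2\,\frac{2+3\delta-(1+2\delta)s}{\delta+s}.
$$

Both sides of Eq. (8) vanish at the origin and have mixed derivative $-c$. It thus suffices to compare their gradients on the diagonal, that is, to check $F_i(\rho^-+s\Delta)=\frac12\ell_iH'(s;\delta_i)$. Each side of this equation is $j_i^2/\rho_i^2$ plus an affine function of $s$, and they agree at $s=0,1$.

Note that $H(s;0)=2s-s^2$ and $H(s;-1)=s^2$. For a flowing component, $H'(0)=H'(1)=0$, the function $H''$ decreases on $[0,1]$, and

$$
\tfrac12H''(0)=3+\frac2\delta,\qquad \tfrac12H''(1)=-3+\frac2{1+\delta}.\tag{9}
$$

## 3. Domain walls

### 3.1. End states in the definite regime

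Let $\sigma=1$. The two components cannot both be flowing. If they were, then along the segment $\rho^-+s\Delta$ the function

$$
\frac{d^2V}{ds^2}=\Delta^TM\Delta-2\sum_i\frac{j_i^2\Delta_i^2}{\rho_i^3}
$$

would be concave and positive at both ends. It would then be positive throughout, although $dV/ds$ vanishes at both ends.

After exchanging components and reflecting $\zeta$ if necessary, we may take $\delta_1=0$. Then $n>0$ and $\ell_2\Delta_2<0$, which leaves two cases.

If the second component is vanishing, then $\Delta_2<0$ and the pair is ZN–NZ. Equation (7) gives $m_{11}\Delta_1^2=m_{22}\Delta_2^2=c-n$, and hyperbolicity means $c>n$. Since $\Gamma=(1-n/c)^2$, such pairs exist exactly in the known immiscible range

$$
d_1g_1<0,\quad d_2g_3<0,\quad d_1g_2<0,\quad \Gamma<1.\tag{10}
$$

Here $W=\frac12(c-n)(s_1-s_2)^2+ns_1(1-s_2)$, which is positive on the unit square except at $(0,0)$ and $(1,1)$.

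If the second component is flowing, then $\delta:=\delta_2>0$ and the pair is ZN–NN. By Eqs. (8) and (9), the ZN end is hyperbolic if and only if $c>n(3+2/\delta)$, that is,

$$
0<\epsilon:=\frac nc<\frac{\delta}{3\delta+2}.\tag{11}
$$

At the NN end, the Hessian of $W/c$ in $s$ has off-diagonal entries $-1$ and diagonal entries $1-\epsilon$ and $1+\epsilon(3\delta+1)/(\delta+1)$. It is positive definite for $0<\epsilon<2\delta/(3\delta+1)$, so Eq. (11) makes this end hyperbolic too. Equation (7) gives $m_{11},m_{22}>0>m_{12}$ and

$$
\Gamma=1-\epsilon^2+2\delta\epsilon(1-\epsilon).
$$

This exceeds 1 because $\epsilon<\min(1/3,\delta/2)$. The coefficients must therefore satisfy

$$
d_1g_1<0,\quad d_2g_3<0,\quad d_1g_2>0,\quad \Gamma>1.\tag{12}
$$

For BECs, Eq. (12) describes a miscible mixture with attraction between the species.

Conversely, assume Eq. (12). For each $\rho_2^->0$ and $0<\epsilon<1/3$, Eq. (7) has the unique solution

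$$
\delta=\frac{\Gamma-1+\epsilon^2}{2\epsilon(1-\epsilon)},\qquad \Delta_2=\frac{\rho_2^-}{\delta},\qquad \Delta_1=(1-\epsilon)\frac{|m_{12}|}{m_{11}}\Delta_2,\qquad \ell_1=\epsilon|m_{12}|\Delta_2.\tag{13}
$$

At the ZN end, $1-\mathrm{Ma}^2=(\partial^2W/\partial s_2^2)/(m_{22}\Delta_2^2)$, so

$$
1-\mathrm{Ma}^2=\frac{(1-\epsilon)\chi}{\Gamma},\qquad \chi=1-3\epsilon-4(1-\epsilon)\vartheta,\qquad \vartheta=\frac{\epsilon^2}{\Gamma-1+\epsilon^2}.
$$

Condition (11) is $\chi(\epsilon)>0$. We have $\chi(0)=1$ and $\chi(1/3)<0$. Wherever $\chi\ge0$, we have $4\vartheta\le1$ and hence $\chi'=-3+4\vartheta-4(1-\epsilon)\vartheta'<0$. The admissible $\epsilon$ thus form an interval on which $\mathrm{Ma}$ increases strictly, with range

$$
1-\frac1\Gamma<\mathrm{Ma}^2<1.\tag{14}
$$

*Under Eq. (12), a ZN plane wave belongs to a hyperbolic Maxwell pair if and only if Eq. (14) holds, and its partner is then unique.*

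Finally, Eq. (8) can be written in two ways:

$$
\begin{aligned}
\frac{2W}c&=(1-\epsilon)s_1^2+2s_1(\epsilon-s_2)+s_2^2\left[1-\epsilon\,\frac{2+3\delta-r_2s_2}{\delta+s_2}\right]\\
&=(1-\epsilon)\left(s_1-\frac{s_2-\epsilon}{1-\epsilon}\right)^2+\epsilon(1-s_2)^2\left[\frac{2\delta s_2}{\delta+s_2}-\frac{\epsilon}{1-\epsilon}\right].
\end{aligned}\tag{15}
$$

Both square brackets increase with $s_2$. By Eq. (11), the first is positive at $s_2=0$ and the second at $s_2=\epsilon$. Use the first line for $s_2\le\epsilon$ and the second for $s_2\ge\epsilon$. It follows that $W>0$ on the whole quadrant $s_1,s_2\ge0$ except at $(0,0)$ and $(1,1)$.

### 3.2. Existence and uniqueness in the definite regime

We construct orbits by topological shooting [16], in a form that will also apply to solitons. Let $\rho^-$ be a hyperbolic ZN equilibrium and $W=V-V(\rho^-)$. Let $\rho^*$ be another equilibrium such that

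$$
\rho_1^*>0,\qquad m_{12}(\rho_2^*-\rho_2^-)<0,\qquad W(\rho^*)\le0,\tag{16}
$$

and assume that $W(0,\rho_2)>0$ from $\rho_2=\rho_2^-$ (excluded) to $\rho_2=\rho_2^*$ (included).

Put $z=(u_1,\pm u_2)$, with the sign chosen so that $z^-<z^*$ componentwise, and write Eq. (3) as $z''=f(z)$. On the rectangle $[z^-,z^*]$, the off-diagonal entries of $Df$ equal $-b$, where $b=2|m_{12}|u_1u_2\ge0$. The velocity $p=z'$ satisfies

$$
p_1''=J_{11}p_1-bp_2,\qquad p_2''=J_{22}p_2-bp_1.\tag{17}
$$

We claim that *some orbit leaves $z^-$ and satisfies*

$$
p_1>0,\quad p_2>0,\quad z_1<z_1^*,\quad z_2<z_2^*\tag{18}
$$

*on an interval $(-\infty,T)$, where either $T=\infty$ or $p(T)=0$.*

The local unstable manifold of $z^-$ is a graph over the $p$-plane. Fix a small $\eta>0$ and consider its orbits with $p(0)=\eta(\cos\theta,\sin\theta)$, $0\le\theta<\pi/2$. For $\zeta\le0$ we have $F_1,J_{22}>0$. Since $(z_1p_1)'=p_1^2+F_1z_1^2>0$, both $z_1$ and $p_1$ are positive there. By Eq. (17), $p_2$ cannot have a nonpositive interior minimum, so $p_2>0$ for $\zeta<0$.

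Let $T\ge0$ be the first time that Eq. (18) fails. Suppose that the claim is false, so that $T<\infty$ and $p(T)\ne0$ for every $\theta$. Two more possibilities can be excluded at $T$.

First, $z(T)=z^*$ would give $|p|^2=W(\rho^*)\le0$. Second, suppose that $p_i=0$ and $z_i=z_i^*$, while the other coordinate is below its upper value. If $u_i^*>0$, then $p_i'=f_i(z)>f_i(z^*)=0$, which contradicts $p_i>0$ before $T$. If $u_i^*=0$, then $u_i\equiv0$, which is also impossible.

Every exit therefore belongs to exactly one of two classes:

$$
\text{I: }\ p_2(T)>0,\ z_1(T)<z_1^*;\qquad\quad \text{II: }\ p_1(T)>0,\ z_2(T)<z_2^*.
$$

In class I, either $z_2$ crosses $z_2^*$ transversally, or $p_1(T)=0$ at an interior point of the rectangle. In the latter case $p_1'(T)<0$. Otherwise $p_1'(T)=0$ and $p_1''(T)=-bp_2<0$, making $p_1$ negative just before $T$. Hence class I is open in $\theta$, and the same reasoning applies to class II.

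The value $\theta=0$ belongs to class II, with $T=0$. The limiting orbit $\theta=\pi/2$ has $z_1\equiv0$ and $p_2=\sqrt W>0$ until it has crossed $z_2^*$, so nearby values belong to class I. This contradicts the connectedness of $[0,\pi/2)$ and proves the claim.

Apply the claim with $\rho^*=\rho^+$ to either kind of pair in Section 3.1. The only zeros of $W$ in the rectangle are $z^\pm$, and an equilibrium cannot be reached in finite time. Thus $T=\infty$, and the orbit is a DW with $p_1,p_2>0$.

For uniqueness we use the sliding method [17]. Let $z$ be this DW and $\tilde z$ another monotone DW with the same ends. The components of the latter have no zeros, since a monotone density with a zero would vanish on a half-line. We may thus take $\tilde z$ nondecreasing, and we put $z^a=\tilde z(\cdot+a)$.

The vectors $e^\pm=Df(z^\pm)^{-1}(1,1)^T$ are positive, and $Df\,e^\pm>0$ in small boxes at the corners $z^\pm$. Choose $L$ so that $z$ lies in these boxes for $|\zeta|\ge L$. If $z^a\ge z$ on $[-L,L]$, then $z^a\ge z$ everywhere. Otherwise, on one of the two tails, $\max_i(z_i-z_i^a)/e_i^\pm$ attains a maximum $\beta>0$. At that point the componentwise minimum $y=\min(z,z^a)$ lies in the corresponding box, and $z-y\le\beta e^\pm$ with equality in the maximizing component $i$. Hence

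$$
0\ge(z_i-z_i^a)''\ge f_i(z)-f_i(y)\ge\beta\,(\overline{Df}\,e^\pm)_i>0,
$$

where the bar denotes the average along the segment from $y$ to $z$. This is a contradiction.

Consequently $z^a\ge z$ for large $a$, and there is a least $a$ with this property. For that $a$, some component of $z^a-z$ vanishes at a point of $[-L,L]$, since otherwise $a$ could be decreased. Its second derivative is nonnegative there, and $b>0$ forces the other component to vanish too. Both first derivatives also vanish, so $z^a\equiv z$.

*In the definite regime, DWs exist if and only if Eq. (10) or Eq. (12) holds. Each hyperbolic Maxwell pair is joined by exactly one monotone DW, up to translation and constant phases.*

As an example, take $d_1=d_2=1$, $g_1=g_3=-6$, and $g_2=g_4=5$. Equation (13) with $\epsilon=1/5$ and $\rho_2^-=9$ gives $\delta=3/2$, $\Delta=(4,6)$, and $j_2=45$. There is thus a stationary DW with the following limits, up to constant phases:

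$$
(A,B)\sim\begin{cases}\left(0,\ 3e^{\mathrm i(5x-79t)}\right),&x\to-\infty,\\ \left(2e^{51\mathrm it},\ \sqrt{15}\,e^{\mathrm i(3x-79t)}\right),&x\to+\infty.\end{cases}
$$

Here $\mathrm{Ma}^2=25/27$, and $V=-693$ at both ends.

The mechanism can be seen heuristically by neglecting $u_2''$. The first component then has the effective self-interaction $m_{11}-m_{12}^2/(m_{22}-2j_2^2/\rho_2^3)$. This is attractive at the ZN end by Eq. (14) and repulsive at the NN end, so the current creates competing nonlinearities within a purely cubic system.

### 3.3. Asymmetric domain walls

Now let $\sigma=-1$, so that $\ell_1\Delta_1=\ell_2\Delta_2$. Two vanishing components must vanish at the same end, which excludes ZN–NZ and leaves ZZ–NN. Place ZZ at $-\infty$ and label the components so that $m_{12}>0$. Set

$$
\kappa=-c/n>0,\qquad \nu=\sqrt{\Delta_1/\Delta_2},\qquad u=u_1/\sqrt{\Delta_1},\qquad v=u_2/\sqrt{\Delta_2}.
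$$

After rescaling $\zeta$ by $\sqrt{\ell_1}$, Eqs. (3), (4), and (7) give

$$
u''=u\left[1-(\kappa+1)u^2+\kappa v^2\right],\qquad v''=\nu^2v\left[1-\kappa u^2+(\kappa-1)v^2\right],\tag{19}
$$

$$
u'^2-\frac{v'^2}{\nu^2}=(u^2-v^2)h,\qquad h=1-\frac{\kappa+1}2u^2+\frac{\kappa-1}2v^2.\tag{20}
$$

The parameters are related to the coefficients by

$$
\Gamma=1-\frac1{\kappa^2},\qquad q:=\frac{m_{22}}{m_{12}}=\frac{d_1g_3}{d_2g_2}=\nu^2\left(1-\frac1\kappa\right).\tag{21}
$$

Let $D=\kappa(\nu-1)-(\nu+1)$. At the NN equilibrium $(1,1)$, we have $\det J=4\nu^2$ and $\mathrm{tr}\,J=4\nu+2(\nu+1)D$. If $D<0$, this equilibrium is either not hyperbolic or a saddle-focus. In the latter case, $u-1$ changes sign infinitely often along every nonconstant orbit approaching it. A monotone DW therefore requires $D\ge0$, which implies $\nu>1$. We now show that $D\ge0$ is sufficient.

If $D=0$, direct substitution shows that Eq. (19) is solved by

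$$
v=u^\nu,\qquad u'=u\left(1-\frac{\nu u^2-u^{2\nu}}{\nu-1}\right)^{1/2}.\tag{22}
$$

The radicand is positive on $[0,1)$ and has a double zero at $u=1$. Equation (22) thus defines a monotone DW for each $\nu>1$. For $\nu=2$ it reads $u^2=v=\frac12(1+\tanh\zeta)$.

If $D>0$, we shoot within the zero energy level, in the spirit of Hofer and Toland's treatment of indefinite Hamiltonians [18]. For small fixed $\eta$, a contraction argument on $\zeta\le0$ gives solutions

$$
u=\eta\cos\theta\,e^{\zeta}\left[1+O(\eta^2e^{2\zeta})\right],\qquad v=\eta\sin\theta\,e^{\nu\zeta}\left[1+O(\eta^2e^{2\zeta})\right].
$$

They depend continuously on $\theta$, and the same bounds hold for the derivatives of the error terms. For $0<\theta<\pi/2$, let $T$ be the first time at which one of the inequalities

$$
v<u,\qquad u<1,\qquad v'>0
$$

fails. Put $P=u'/u$, $Q=v'/v$, and $R=\nu P-Q$. As $\zeta\to-\infty$, Eq. (19) yields

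$$
P=1-\frac{\kappa+1}4u^2+o(u^2),\qquad Q=\nu-\frac{\nu^2\kappa}{2(\nu+1)}u^2+o(u^2),
$$

so $R\sim\nu Du^2/[4(\nu+1)]>0$. At any zero of $R$, Eq. (19) also gives

$$
R'=\nu(\nu-1)(P^2-h)+\tfrac12\nu D(u^2-v^2).\tag{23}
$$

If $0<v<u$ at such a zero, then $P^2=h$ by Eq. (20), and hence $R'>0$. Thus $R$ stays positive while $0<v<u$. In particular, $u'>0$ before $T$.

Suppose that $T<\infty$ and $v(T)<u(T)$. Then $R(T)>0$ and $u'(T)>0$, so an exit through $u=1$ is transversal. So is an exit through $v'=0$, because $v'=v''=0$ would give $v'''=-2\nu^2\kappa uvu'<0$ and hence $v'<0$ just before $T$. These exits form an open set of $\theta$.

Suppose instead that $v(T)=u(T)$. Equation (20) gives $v'=\nu u'$ at $T$. If $u'=0$, then either the orbit is at the NN equilibrium, or $(u-v)''=(1-\nu^2)u(1-u^2)<0$ and $u<v$ just before $T$. Both are impossible, so $v'>u'>0$. Moreover $u(T)<1$, since at $u=v=1$ we would have $R=0$ and $R'=\nu(\nu-1)P^2>0$ by Eq. (23). These exits also form an open set.

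The second set contains all $\theta$ near $\pi/2$, for which $v(0)>u(0)$. As $\theta\to0$, the function $u$ tends to $\sqrt{2/(\kappa+1)}\,\mathrm{sech}(\zeta-\zeta_0)$ for some $\zeta_0$, and $v/u\to0$ uniformly for $\zeta\le\zeta_0+1$. Since $u'(\zeta_0+1)<0$, all small $\theta$ belong to the first set. By connectedness, some $\theta$ has $T=\infty$. This orbit increases to an equilibrium with $u,v>0$, which can only be $(1,1)$.

Equation (21) translates $D\ge0$ into a condition on the coefficients. *With the components labeled so that $d_1g_2<0<d_2g_4$, a monotone ZZ–NN wall exists if and only if*

$$
0<\Gamma<1,\qquad \frac{d_1g_3}{d_2g_2}\ge\frac{\left(1+\sqrt{1-\Gamma}\right)^2}{1-\sqrt{1-\Gamma}}.\tag{24}
$$

The coefficients in Fig. 1 of Ref. [15] have $\Gamma=4/5$ and $q=4$, against a threshold of about $3.79$. Equation (24) therefore proves existence for that example.

### 3.4. Current-carrying domain walls in the indefinite regime

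It remains to show that the types with flowing components occur for $\sigma=-1$. Fix $\delta_2<-1$, and take either $(\delta_1,\Delta_1)=(0,1)$, or $\delta_1<\delta_2$ and $\Delta_1=-1$. Set

$$
n=1,\qquad c=-\kappa,\qquad \kappa>3+\frac2{|1+\delta_2|},\qquad \Delta_2=-\tau^2,
$$

with $\tau>0$ small. The definition of $c$ and Eq. (7) determine $M$. By Section 2.3, we obtain a Maxwell pair of type ZN–NN in the first case and NN–NN in the second. In the variables $u=u_1$ and $v=u_2/\tau$, the potential (8) is independent of $\tau$, and Eq. (3) reads

$$
u''=\tfrac12W_u,\qquad \tau v'=Y,\qquad \tau Y'=-\tfrac12W_v.\tag{25}
$$

By Eq. (9), $W$ is strictly concave in $s_2$ on $[0,1]$. Its maximum is attained where $s_1=s_2+H'(s_2;\delta_2)/(2\kappa)$. This relation is a diffeomorphism of $[0,1]$ onto itself and extends slightly past the endpoints. It defines a smooth curve $v=\varphi(u)$ through both equilibria, on which $W_v=0$ and $W_{vv}<0$.

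The reduced potential $U(u)=W(u,\varphi(u))$ vanishes together with $U'$ at the end values $u^\pm$. Between them, comparison with $s_2=s_1$ gives

$$
U\ge\frac{(\delta_2-\delta_1)s_1^2(1-s_1)^2}{(\delta_1+s_1)(\delta_2+s_1)}>0.
$$

The lower bound has zeros of order exactly two in $u$, where we recall that $s_1=u^2$ if $\delta_1=0$. Hence $U''(u^\pm)>0$. At both ends, $\det J=-W_{vv}U''/(4\tau^2)>0$, and $\mathrm{tr}\,J>0$ for small $\tau$. Both ends are thus hyperbolic.

We now use Fenichel's theorem [19]. It states that a compact normally hyperbolic critical manifold of a smooth slow-fast system perturbs to a locally invariant manifold, which contains all nearby equilibria and is $C^3$ jointly in its coordinates and the parameters. The critical manifold $v=\varphi(u)$, $Y=0$ of Eq. (25) has real normal eigenvalues $\pm\sqrt{-W_{vv}/2}$. We apply the theorem over a compact neighborhood of the arc $u'=\sqrt{U(u)}$ in the $(u,u')$-plane.

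On the perturbed manifold, the first integral $u'^2-Y^2-W$ tends to $u'^2-U(u)$ in $C^2$ as $\tau\to0$. The two equilibria remain nondegenerate critical points with value exactly zero. By the Morse lemma near these points and the implicit function theorem elsewhere, the zero level contains an arc that joins them and meets no other critical point. Every equilibrium is a critical point, so this arc is a heteroclinic orbit.

The required smallness of $\tau$ is locally uniform in $\kappa$. As $\kappa$ and $\tau$ vary,

$$
\Gamma=\left(1+\frac{r_1}\kappa\right)\left(1-\frac{r_2}\kappa\right),\qquad q=-\frac{\Delta_1}{\tau^2}\left(1-\frac{r_2}\kappa\right)\ne0
$$

cover an open set. Together with the signs of $m_{12}$ and $m_{21}$, these two numbers determine $M$ up to rescaling the amplitudes. Exchanging the components turns ZN–NN into NZ–NN. *Each of the types ZN–NN, NZ–NN, and NN–NN therefore occurs on a nonempty open set of coefficients in the indefinite regime.*

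### 3.5. Summary of domain walls

Table 1 lists all types. Its last row follows from Section 2.3, since both densities must change. The nonexistence statements do not assume monotonicity.

| Type | $d_1d_2g_2g_4>0$ | $d_1d_2g_2g_4<0$ |
|---|---|---|
| ZN–NZ | if and only if Eq. (10) holds | none |
| ZN–NN, NZ–NN | if and only if Eq. (12) holds | exist on an open set of coefficients |
| ZZ–NN | none | monotone DWs if and only if Eq. (24) holds |
| NN–NN | none | exist on an open set of coefficients |
| ZZ–ZN, ZZ–NZ, ZN–ZN, NZ–NZ | none | none |

**Table 1.** Existence of DWs in Eq. (1). There are none when $g_2g_4=0$.

## 4. Temporal stability

Let $\Phi$ be any monotone DW in the definite regime, with $d_1$ and $d_2$ of arbitrary signs. Write $|\Psi|=(|\Psi_1|,|\Psi_2|)$, $u=|\Phi|$, and $\mathcal J_i=\mathrm{Im}(\bar\Psi_i\Psi_i')$. We prove that *there are $\eta_0,C>0$ such that, if $\eta=\|\Psi(\cdot,0)-\Phi\|_{H^1}\le\eta_0$, then the solution of Eq. (2) is global and satisfies*

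$$
\inf_a\big\||\Psi(\cdot,t)|-u(\cdot-a)\big\|_{H^1}+\sum_i\|\mathcal J_i(\cdot,t)-j_i\|_{L^2}\le C\eta\quad\text{for all }t.\tag{26}
$$

Thus the amplitudes and currents stay close to those of a translate of the DW. The proof combines a positivity argument of the kind used for ZN–NZ walls [7, 8] with the hydrodynamic energy method of Refs. [12, 20].

First, consider the action

$$
\mathcal S(y)=\int\left[|y'|^2+W(y_1^2,y_2^2)\right]d\zeta,
$$

of which $u$ is a critical point. In the variables $z$ of Section 3.2, its second variation is given by $\mathcal L=-\partial_\zeta^2+Df(z)$. Since $p_i>0$, a perturbation can be written as $\xi_i=p_i\alpha_i$. For compact support, Eq. (17) and integration by parts give

$$
\langle\mathcal L\xi,\xi\rangle=\int\left[p_1^2\alpha_1'^2+p_2^2\alpha_2'^2+bp_1p_2(\alpha_1-\alpha_2)^2\right]d\zeta.
$$

By density and Fatou's lemma, the left side is at least the right side for all $\xi\in H^1$. Hence $\mathcal L\ge0$, and its kernel is spanned by $p$. Hyperbolicity keeps the essential spectrum away from zero, so $\mathcal L$ is $H^1$-coercive on the $L^2$-orthogonal complement of $p$.

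Let $y\in u+H^1$ be within a small distance $\eta_1$ of a translate of $u$ in $L^2\cap L^\infty$. Choose $a$ to minimize the $L^2$ norm of $\xi=y-u(\cdot-a)$. Then $\xi$ is orthogonal to the translation mode. It is also small in $L^\infty$, because two translates of $u$ that are close in $L^2$ are uniformly close. The cubic remainder in the expansion of $\mathcal S$ is $O(\|\xi\|_{L^\infty}\|\xi\|_{L^2}^2)$. For sufficiently small $\eta_1$, there is therefore a constant $c_0>0$ with

$$
\mathcal S(y)-\mathcal S(u)\ge c_0\inf_a\|y-u(\cdot-a)\|_{H^1}^2.\tag{27}
$$

Second, write $\Psi=\Phi+w$, let $V_0$ be $V$ without the current terms, and define

$$
\mathcal K(w)=\int\Big[|w'|^2+V_0(|\Psi|^2)-V_0(|\Phi|^2)-2\sum_iG_i(|\Phi|^2)\,\mathrm{Re}(\bar\Phi_iw_i)\Big]d\zeta,
$$

where the arguments of $V_0$ and $G_i$ are taken componentwise. Equation (2) becomes $\mathrm i\partial_tw_i=d_i\,\delta\mathcal K/\delta\bar w_i$. Apart from the dispersion term, the right side is a polynomial in $w$ and $\bar w$ with no constant term, whose coefficients are bounded together with all their derivatives.

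The usual contraction argument gives local solutions in $H^1$. By Gronwall's inequality, they continue as long as $\|w\|_{L^\infty}$ is bounded. They conserve $\mathcal K$, by direct calculation for $H^2$ data and by approximation otherwise. Since $\mathcal K$ has no linear part, $\mathcal K\le C\eta^2$.

Third, we relate $\mathcal K$ to $\mathcal S$. As before $j_1=0$. If $j_2\ne0$, assume that $\inf|\Psi_2|>0$, and let $\mathcal N$ be the winding number of $\Psi_2/\Phi_2$, which tends to 1 at both ends. Where $\Psi_i\ne0$,

$$
|\Psi_i'|^2=(|\Psi_i|')^2+\frac{(\mathcal J_i-j_i)^2}{|\Psi_i|^2}-\frac{j_i^2}{|\Psi_i|^2}+2j_i(\arg\Psi_i)',
$$

and $\Psi_i'=0$ almost everywhere on the zero set. Sum over $i$, add $V_0$, subtract the same identity for $\Phi$, and integrate using $\Phi_i''=G_i\Phi_i$. For compactly supported $w$, this gives

$$
\mathcal K(w)=\mathcal S(|\Psi|)-\mathcal S(u)+\sum_i\int_{\Psi_i\ne0}\frac{(\mathcal J_i-j_i)^2}{|\Psi_i|^2}\,d\zeta+4\pi j_2\mathcal N,\tag{28}
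$$

where the last term is absent if $j_2=0$. Both sides are continuous in $w\in H^1$. For a component with $j_i=0$, this holds because its two derivative terms recombine into $|\Psi_i'|^2$. Cutting off the tails of $w$ therefore extends Eq. (28) to $H^1$.

Finally, the $L^2\cap L^\infty$ distance from $|\Psi(\cdot,t)|$ to the translates of $u$ is continuous in $t$ and initially $O(\eta)$. While it is at most $\eta_1$, the solution is bounded and a flowing component stays away from zero, so $\mathcal N$ keeps its initial value 0. Equations (27) and (28) then give Eq. (26). For small $\eta_0$, Eq. (26) keeps the distance below $\eta_1/2$. The solution and the estimate therefore continue for all time.

## 5. Vector solitons

If $\Phi(\zeta)$ is a DW, then $\bar\Phi(-\zeta)$ is a DW with the same currents and with the ends exchanged. Together they form a heteroclinic cycle of Eq. (3). Under Eq. (12), the cycle ZN→NN→ZN is an extended bright-antidark (BAD) soliton. BAD solitons were introduced in Ref. [21], and in the zero-current classification of Ref. [15] they arise only from local bifurcations.

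Assume Eq. (12), and fix a ZN background $(\rho_2^-,j_2)$ satisfying Eq. (14). The frequency of the bright component remains free, and we measure it by $\ell=F_1(\rho^-)>0$. The pitchfork bifurcation is at $\ell=0$, and by Eq. (13) the Maxwell point is at

$$
\ell_M=\epsilon|m_{12}|\rho_2^-/\delta.
$$

The potential is $W_\ell=W+(\ell-\ell_M)\rho_1$, with $W$ given by Eq. (15). We seek single-hump BAD solitons, namely homoclinic orbits whose two densities are even and strictly decreasing for $\zeta>0$.

The center of such a soliton has $u'=0$, so it is a zero of $W_\ell$ in the quadrant $\rho\ge\rho^-$. If $\ell\ge\ell_M$, all such zeros are equilibria, and no soliton exists.

If $0<\ell<\ell_M$, then $W_\ell(\rho^+)<0$. On the edge $\rho_1=0$ we have $W_\ell=W\ge0$, and on the edge $\rho_2=\rho_2^-$ we have $W_\ell=\ell\rho_1+\frac12m_{11}\rho_1^2\ge0$. Since $M$ is positive definite, $W_\ell$ attains a negative minimum at an interior point $\rho^*$ of the quadrant. This point is an equilibrium satisfying Eq. (16), so Section 3.2 supplies an increasing orbit.

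If this orbit had $T=\infty$, its limit would form a ZN–NN Maxwell pair with $\rho^-$. The ZN–NN calculation in Section 3.1 assumes hyperbolicity only at ZN, so it would give $\ell=\ell_M$. Hence $T<\infty$ and $u'(T)=0$, and reflection about $T$ produces a soliton. *On this hyperbolic background, a single-hump BAD soliton exists if and only if $\ell<\ell_M$.*

As $\ell\uparrow\ell_M$, the central densities satisfy $W=(\ell_M-\ell)\rho_1$. They are bounded and avoid a fixed neighborhood of $\rho^-$, in which $\rho^-$ is the only zero of $W_\ell$. They therefore tend to $\rho^+$. Translate each soliton so that $\rho_1(0)=\rho_1^+/2$ on its rising side. Then $T\to\infty$, since otherwise a limiting orbit would reach an equilibrium in finite time. Every limit of the rising side is a monotone DW, which is unique by Section 3.2. The solitons thus broaden into the heteroclinic cycle described above.

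## 6. Conclusion

We have shown that the CNLS equation has exactly five types of DWs between spatially hyperbolic plane waves, three of which carry a current. In the definite regime, we have found all coefficients and all end states for which DWs exist, and proved uniqueness and nonlinear stability of the monotone ones. Immiscibility is thus not necessary for a stable DW. In a miscible mixture with attractive cross-interaction, a subsonic flow of one component can confine the other to a half-line. In the indefinite regime, we have found the exact existence region of monotone asymmetric DWs and constructed the three current-carrying types.

Several questions remain open. In the indefinite regime, we have not determined temporal stability, nor the full existence regions of oscillatory or current-carrying DWs. Our uniqueness result does not exclude additional nonmonotone DWs with the same ends. We have also not addressed the stability of the BAD solitons, or walls with nonhyperbolic backgrounds such as those approximated in Ref. [14].
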